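\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\height{ht}
\DeclareMathOperator\Pol{Pol}
\DeclareMathOperator\rep{rep}
\DeclareMathOperator\tp{top}
\DeclareMathOperator\lead{lt}
\newcommand\Gr{\mathcal Gr}
\newcommand\dimvec{\operatorname{\underline{dim}}}
\newcommand\OO{\mathscr O}
\newcommand\BB{\mathbf B}
\newcommand\ZZ{\mathscr Z}

\begin{document}
\title{A short proof that the Mirković--Vilonen basis is polite}
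\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $N$ be a maximal unipotent subgroup of a reductive group. Baumann
showed that the Mirković--Vilonen basis of $\OO(N)$ is polite: each
extremal component of the coproduct of a basis element is the tensor
product of two basis elements, and these two determine it. His proof cuts
Mirković--Vilonen cycles into pieces. We replace this geometry by linear
algebra, showing that an integral biperfect basis is polite as soon as
the Chevalley generators act on it, from both sides, with nonnegative
coefficients.
\end{abstract}

\section{Introduction}
Fix a split connected reductive group $G$ over a field $k$ of
characteristic zero, and let $N$ be the unipotent radical of a Borel
subgroup. The Hopf algebra $\OO(N)$ of regular functions on $N$ is graded
by weights. A weight vector $f$ generates a finite dimensional
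$N$-submodule, and the convex hull of the weights of this submodule is a
polytope $\Pol(f)$. For a convex polytope $K$, write $\mathscr S(K)$ for
the span of the weight vectors $f$ with $\Pol(f)\subset K$.

Two bases of $\OO(N)$ come with polytopes of their own. The elements
$b_Z$ of the Mirković--Vilonen basis \cite{BKK,MV} are indexed by cycles
$Z$ in an affine Grassmannian, which have moment polytopes
\cite{Anderson}. For simply laced $G$, the elements $\rho_Y$ of the dual
semicanonical basis \cite{GLS,Lusztig00} are indexed by irreducible
families $Y$ of modules over a preprojective algebra, whose general
members have Harder--Narasimhan polytopes. Up to a sign, the two
collections of polytopes agree. This was first seen by comparing both with
the crystal $B(\infty)$ \cite{BKT,Kamnitzer07,Kamnitzer10}.

Baumann \cite{Baumann} explained the agreement through the coproduct
$\Delta$. A linear form on the root lattice, together with a rule for
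breaking ties, singles out an extremal component of $\Delta(f)$, which we
call the leading term of $f$. A basis is \emph{polite} if, in every
direction, the leading terms of its elements are pairwise distinct tensor
products of two basis elements (Definition~\ref{de:Polite}). The main
theorem of \cite{Baumann}, Theorem~4.8 there, states that \emph{the
Mirković--Vilonen basis is polite}. It is accompanied by three assertions:
(1)~the Harder--Narasimhan polytope of a general point of $Y$ is
$-\Pol(\rho_Y)$; (2)~the moment polytope of $Z$ is $\Pol(b_Z)$;
(3)~each $\mathscr S(K)$ is spanned by a part of either basis.

Baumann's proof of this theorem, the only one we know of, is geometric.
He brings in a third family of semi-infinite orbits, decomposes them by
factorizing unipotent loop groups, and obtains a bijection that cuts a
cycle in two. He then shows, by a computation in the basic representation
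of the affine Lie algebra, that cutting preserves intersection
multiplicities, and finally compares chains of subcycles before and after
the cut.

We show that all these steps can be omitted. Suppose that the Chevalley
generators act on a basis with nonnegative coefficients, and consider the
property ``the leading term has the form $a\otimes c$ with $c$ in the
basis''. If a nonnegative combination of basis elements has this property,
then so do all the constituents that contribute to its leading term,
because nothing can cancel. Matrix coefficients of simple $G$-modules
supply so many such combinations that every basis element is reached.
The same holds for the left factor, so each leading term is a multiple of
a product of two basis elements, and integrality forces the multiple to be
$1$. This is our criterion, Theorem~\ref{th:Criterion}. To apply it, the
only geometric fact left to prove is positivity of the right action, and
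that follows from the commutativity of intersections with two divisors.

Like \cite{Baumann}, we rely on the formula of Baumann, Kamnitzer and
Knutson \cite{BKK} for the left action of the Chevalley generators. We
also quote their theorem that the basis is biperfect, a property strictly
weaker than politeness (\cite{Baumann}, Remark~3.13). To fix one scalar,
we use that the Geometric Satake Equivalence holds over $\mathbb Z$
\cite{MV}.

Our use of positivity has precedents. Fujita and Oya (\cite{FujitaOya},
section~4) deduce from it that a perfect basis is compatible with Demazure
modules, and the absence of cancellation in characters underlies Tingley
and Webster's work on the polytopes of simple modules over
Khovanov--Lauda--Rouquier algebras \cite{TingleyWebster}. To our
knowledge, the criterion itself is new.

The paper has three further sections. Section~\ref{se:Leading} sets up
leading terms, section~\ref{se:Polite} proves the criterion, and
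section~\ref{se:MV} deduces the main theorem (Theorem~\ref{th:MV}).
We also prove (1), (2) and (3). Sections~\ref{ss:Slopes} and~\ref{ss:SC}
lie off the main line: the first matches our definitions with those of
\cite{Baumann}, and the second treats the dual semicanonical basis. No
result of \cite{Baumann} is assumed.

\section{Leading terms in graded connected bialgebras}
\label{se:Leading}
Let $\Gamma$ be a submonoid of $\mathbb R^2$ with finitely many points in
each bounded set, whose nonzero elements $(r,d)$ satisfy $r>0$, or $r=0$
and $d>0$. Let $A=\bigoplus_{\gamma\in\Gamma}A^\gamma$ be a graded
bialgebra with $A^0=k$. The degree of a homogeneous element $f$ is written
$|f|$. For any $f\in A$, let $\Delta_\gamma(f)$ be the component of
$\Delta(f)$ in $A^\gamma\otimes A$, and let
$L(f)=\{\gamma\mid\Delta_\gamma(f)\neq0\}$.

\subsection{The splitting lemma}
Choose a translation invariant total order on $\mathbb R^2$. The
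\emph{top degree} and the \emph{leading term} of a nonzero $f\in A$ are
$$\tp(f)=\max L(f)\quad\text{and}\quad\lead(f)=\Delta_{\tp(f)}(f).$$
With the evident notation for sums of homogeneous components, put
$$F_\gamma=\Delta^{-1}(A^{\leq\gamma}\otimes A),\qquad
F_{<\gamma}=\Delta^{-1}(A^{<\gamma}\otimes A),$$
$$A_+=\Delta^{-1}(A\otimes A^{\geq0}),\qquad
A_-=\Delta^{-1}(A^{\leq0}\otimes A).$$
These are graded subspaces, and the last two are subalgebras. The next
lemma is a form of Propositions~2.9 and~2.10 of \cite{Baumann}, proved
directly from the axioms.

\begin{lemma}
\label{le:Split}
The map $\Delta_\gamma$ induces an isomorphism
$F_\gamma/F_{<\gamma}\to A_+^\gamma\otimes A_-$, whose inverse sends
$a\otimes c$ to the class of $ac$.
\end{lemma}

\begin{proof}
If $f\in F_\gamma$, then by coassociativity its iterated coproduct has no
component in $A^\alpha\otimes A^\beta\otimes A$ when $\alpha>\gamma$ or
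$\alpha+\beta>\gamma$. The case $\alpha+\beta=\gamma$, $\beta<0$ gives
$\Delta_\gamma(f)\in A_+\otimes A$. The case $\alpha=\gamma$, $\beta>0$
gives $\Delta_\gamma(f)\in A\otimes A_-$. So the map is defined, and it is
clearly injective. For $a\in A_+^\gamma$ and $c\in A_-$, connectedness
yields
$$\Delta(a)\in a\otimes1+A^{<\gamma}\otimes A,\qquad
\Delta(c)\in1\otimes c+A^{<0}\otimes A.$$
Multiplying, we find $\Delta(ac)\in a\otimes c+A^{<\gamma}\otimes A$.
\end{proof}

A basis is \emph{compatible} with a subspace if it contains a basis of
that subspace.

\begin{corollary}
\label{co:Basis}
A basis of $A$ is compatible with all the $F_\gamma$ if and only if the
leading terms of its elements are linearly independent. These leading
terms then form a basis of $A_+\otimes A_-$.
\end{corollary}

\begin{proof}
If the leading terms are independent, then the top degree of a linear
combination is the largest top degree of a constituent, whence the
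compatibility. Given the compatibility, the basis elements of top degree
$\gamma$ project to a basis of $F_\gamma/F_{<\gamma}$, and
Lemma~\ref{le:Split} applies.
\end{proof}

The two \emph{standard orders} on $\mathbb R^2$ are obtained by comparing
lexicographically the pairs $(d,-r)$, or the pairs $(d,r)$.

\subsection{Comparison with slope stability}
\label{ss:Slopes}
In \cite{Baumann} the algebras $A_\pm$ are built from semistable elements.
We check here that the result is the same, and reprove Theorem~2.6 of that
paper on the way. The subtraction of leading terms used below is the
method that Baumann credits to Schiffmann.

The slope of $(r,d)\in\Gamma\setminus\{0\}$ is
$d/r\in\mathbb R\cup\{\infty\}$. Let $A_{[s]}$ be spanned by $1$ and the
homogeneous elements $a$ such that $|a|$ has slope $s$ and all nonzero
points of $L(a)$ have slope at most $s$.

\begin{proposition}
\label{pr:Factor}
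For $s_1>\dots>s_n$, the multiplication
$A_{[s_1]}\otimes\dots\otimes A_{[s_n]}\to A$ is injective, and the images
of these maps span $A$.
\end{proposition}

\begin{proof}
To a slope $s$ attach the lexicographic order on the pairs $(d-sr,r)$, or
on the pairs $(-r,d)$ if $s=\infty$. Then $A_{[s]}\subset A_+$, and
$f\in A_-$ means that all slopes in $L(f)$ are smaller than $s$. The
multiplication $A_+\otimes A_-\to A$ is injective by Lemma~\ref{le:Split}.
Taking $s=s_1$, we get the first claim by induction on $n$.

Let $f\notin k$ be homogeneous and let $s$ be the largest slope in $L(f)$.
Then $\gamma=\tp(f)$ has slope $s$, and the points between $0$ and
$\gamma$ for our order are those of the segment $[0,\gamma]$. Finitely
many applications of Lemma~\ref{le:Split} thus express $f$ as a sum of
products $ac$ of degree $|f|$, with $a\in A_+$ and $c\in A_-$ homogeneous
and $|a|\in[0,\gamma]$. Such an $a$ lies in $A_{[s]}$. We repeat the
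operation on each $c\notin k$; the slopes decrease, so it suffices to see
that the process stops. After one step we have $s<\infty$. Let
$\Theta(f)$ be the convex hull of $0$, $|f|=(r,d)$ and $(r,sr)$. Then
$|a|+\Theta(c)$ lies in $\Theta(f)$ and meets $[0,\gamma]$ only at $|a|$.
Hence $\Theta(c)$ has fewer points in $\Gamma$ than $\Theta(f)$.
\end{proof}

Let $A_{[>0]}$ be the span of the products in Proposition~\ref{pr:Factor}
with all $s_j>0$, and define $A_{[\leq0]}$, $A_{[\geq0]}$, $A_{[<0]}$
analogously. For the first standard order, $A_{[>0]}\subset A_+$ and
$A_{[\leq0]}\subset A_-$. Both inclusions are equalities, since
multiplication maps $A_{[>0]}\otimes A_{[\leq0]}$ onto $A$ and is
injective on $A_+\otimes A_-$. In the same way,
$(A_+,A_-)=(A_{[\geq0]},A_{[<0]})$ for the second standard order.
So for the first order, our filtration and the isomorphism of
Lemma~\ref{le:Split} are Baumann's $F'_\bullet$ and $\overline\Delta{}'$.
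For the second they are his $F''_\bullet$ and $\overline\Delta{}''$, the
index $\gamma$ being replaced by $\eta-\gamma$ on the component $A^\eta$.

\section{Polite bases of $\OO(N)$}
\label{se:Polite}

\subsection{Notation}
Let $\{\alpha_i\}_{i\in I}$ be the simple roots of $G$, let $\Phi_+$ be
the set of positive roots, let $Q$ be the root lattice, and let
$Q_+=\sum_i\mathbb N\alpha_i$. Let $\height:Q\to\mathbb Z$ be the height.
The enveloping algebra $U$ of the Lie algebra $\mathfrak n$ of $N$ has
Chevalley generators $e_i$, with divided powers $e_i^{(n)}$. A
\emph{monomial} is a product of generators $e_i$.

The Hopf algebra $\OO=\OO(N)=\bigoplus_{\nu\in Q_+}\OO_{-\nu}$ is the
graded dual of $U=\bigoplus_{\nu\in Q_+}U_\nu$. It is a $U$-bimodule, with
$$\langle xy,f\rangle=\langle x\otimes y,\Delta(f)\rangle
=\langle x,y\cdot f\rangle=\langle y,f\cdot x\rangle.$$
Thus $f\cdot x$ results from pairing $x$ with the left factor of
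$\Delta(f)$. Define $\zeta_i\in\OO_{-\alpha_i}$ by
$\langle e_i,\zeta_i\rangle=1$, so that
$\langle e_i^{(n)},\zeta_i^n\rangle=1$. For a weight vector $f$, let
$\underline L(f)$ be the set of weights of $U\cdot f$, that is, of the
left factors in $\Delta(f)$. Its convex hull in
$Q_{\mathbb R}=Q\otimes\mathbb R$ is $\Pol(f)$.

A linear form $\theta$ on $Q_{\mathbb R}$ assigns to each $\nu\in Q$ the
degree $\deg\nu=(\height\nu,\theta(\nu))$. We place $U_\nu$ and
$\OO_{-\nu}$ in degree $\deg\nu$, and apply section~\ref{se:Leading} to
$A=\OO$.

\subsection{Politeness and polytopes}
By section~\ref{ss:Slopes}, the following is Definition~3.1 of
\cite{Baumann}.

\begin{definition}
\label{de:Polite}
A basis $\BB$ of $\OO$ is \emph{polite} if it consists of weight vectors,
contains all the $\zeta_i^n$, and has the following property for every
$\theta$ and both standard orders: $\BB$ is compatible with the subspaces
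$F_\gamma$, and $\lead$ is a bijection from $\BB$ onto
$\{a\otimes c\mid a\in\BB\cap\OO_+,\ c\in\BB\cap\OO_-\}$.
\end{definition}

By Corollary~\ref{co:Basis}, this last property holds as soon as the
leading terms of the elements of $\BB$ are pairwise distinct and of the
form $a\otimes c$ with $a,c\in\BB$.

\begin{proposition}[\cite{Baumann}, section~3.3]
\label{pr:Convex}
A polite basis $\BB$ is compatible with $\mathscr S(K)$ for every convex
polytope $K\subset Q_{\mathbb R}$. The set $\Pol(\BB)$ does not depend on
the polite basis $\BB$.
\end{proposition}

\begin{proof}
For the first standard order, a weight vector $f$ lies in $F_{(0,t)}$
exactly when $-\theta\leq t$ on $\Pol(f)$. As $K$ is an intersection of
half-spaces, $\mathscr S(K)$ is an intersection of subspaces with which
$\BB$ is compatible. It follows that the number of $b\in\BB$ with
$\Pol(b)=K$ is the dimension of
$\mathscr S(K)/\sum_{K'\subsetneq K}\mathscr S(K')$.
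\end{proof}

\subsection{A positivity criterion}
\label{ss:Criterion}
Let $\BB$ be a basis of $\OO$ made of weight vectors. Call a function
\emph{nonnegative} if its coordinates in $\BB$ are nonnegative rational
numbers. Throughout this section we assume:
\begin{itemize}
\item[(B)]
We have $1\in\BB$. For all $i$ and $n$, the basis $\BB$ is compatible with
$\{f\mid f\cdot e_i^{n+1}=0\}$, and $b\cdot e_i^{(n)}\in\BB\cup\{0\}$ for
each $b\in\BB$ in this subspace. The same holds for the left action.
\item[(P)]
For all $i\in I$ and $b\in\BB$, the functions $e_i\cdot b$ and
$b\cdot e_i$ are nonnegative.
\item[(Z)]
The product and the coproduct have integer structure constants in $\BB$.
\end{itemize}
Condition (B) holds for every biperfect basis (\cite{BKK}, section~2.3;
this notion is a two-sided, normalized version of the perfect bases of
\cite{BerensteinKazhdan}).

Fix $\theta$ and any translation invariant total order on $\mathbb R^2$.
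For $c\in\BB$, set
$$F_{\gamma,c}=\{f\in F_\gamma\mid\Delta_\gamma(f)\in\OO\otimes c\}.$$

\begin{lemma}
\label{le:NoCancel}
If a nonnegative function lies in $F_{\gamma,c}$, then so does every
element of $\BB$ that occurs in it.
\end{lemma}

\begin{proof}
A function $f$ lies in $F_{\gamma,c}$ if and only if $f\cdot x=0$ for the
monomials $x$ of degree greater than $\gamma$ and $f\cdot x\in kc$ for the
monomials $x$ of degree $\gamma$. So $F_{\gamma,c}$ is cut out by linear
forms of the type ``a coordinate of $f\cdot x$''. By (P), each of these
forms is nonnegative on $\BB$.
\end{proof}

\begin{lemma}
\label{le:Supply}
The space $\OO_+^\gamma\otimes\OO_-$ is spanned by the tensors
$\Delta_\gamma(f)$, where $f$ runs over the nonnegative functions in
$\bigcup_{c\in\BB}F_{\gamma,c}$.
\end{lemma}

\begin{proof}
No root has degree $0$, so the roots of negative degree form a positive
system $w\Phi_+$, for some $w$ in the Weyl group. Let $\lambda\in Q$ be
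dominant, put $\lambda_i=\langle\alpha_i^\vee,\lambda\rangle$, and let $V$
be the simple module of highest weight $\lambda$. Then $w\lambda$ is the
highest weight of $V$ relative to $w\Phi_+$, so it has smaller degree than
all the other weights of $V$. View the dual $V^*$ as a right module. For
$\xi\in V^*$ and $v\in V$, define $m(\xi,v)\in\OO$ by
$\langle x,m(\xi,v)\rangle=\xi(xv)$. Then
\begin{equation}
\label{eq:Matrix}
m(\xi,v)\cdot x=m(\xi x,v),\qquad
\Delta(m(\xi,v))=\sum_um(\xi,u)\otimes m(u^*,v),
\end{equation}
where $u$ runs over a basis of weight vectors and $u^*$ over the dual
basis.

Pick $\xi_0\neq0$ in $(V_\lambda)^*\subset V^*$. The usual presentation of
simple modules reads $V^*=\xi_0U\cong U/\sum_ie_i^{\lambda_i+1}U$. Dually,
$v\mapsto m(\xi_0,v)$ identifies $V$ with
$\bigcap_i\{f\mid f\cdot e_i^{\lambda_i+1}=0\}$. By (B), the vectors $v$
with $m(\xi_0,v)\in\BB$ therefore form a basis $\BB_\lambda$ of $V$.

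Take a reduced expression $w=s_{i_\ell}\cdots s_{i_1}$, and put
$\xi_j=\xi_{j-1}e_{i_j}^{(n_j)}$ with
$n_j=\langle\alpha_{i_j}^\vee,s_{i_{j-1}}\cdots s_{i_1}\lambda\rangle$.
These are extremal vectors of $V^*$: we have $\xi_je_{i_j}=0$, and
$\xi_\ell$ spans $(V_{w\lambda})^*$. Applying (B) at each step, we see
that
\begin{equation}
\label{eq:Pure}
m(\xi_\ell,v)\in\BB\cup\{0\}\quad\text{for all }v\in\BB_\lambda.
\end{equation}
Let $v_w\in V_{w\lambda}$ be the vector with $\xi_\ell(v_w)=1$.

Now let $\mu\in Q_+$ have degree $\gamma$. For
$\xi\in(V_{w\lambda+\mu})^*$ and $v\in V$, formula \eqref{eq:Matrix} and
the minimality of $\deg w\lambda$ give
\begin{equation}
\label{eq:Lead}
m(\xi,v)\in F_\gamma,\qquad
\Delta_\gamma(m(\xi,v))=m(\xi,v_w)\otimes m(\xi_\ell,v).
\end{equation}
If $\xi=\xi_0x$ for a monomial $x$ and if $v\in\BB_\lambda$, then
$m(\xi,v)=m(\xi_0,v)\cdot x$ is nonnegative by (P), and it lies in some
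$F_{\gamma,c}$ by \eqref{eq:Pure}. By bilinearity, all the tensors in
\eqref{eq:Lead} belong to the span in the statement.

It remains to write given weight vectors $a\in\OO_+\cap\OO_{-\mu}$ and
$a'\in\OO_-\cap\OO_{-\nu}$ as $m(\xi,v_w)$ and $m(\xi_\ell,v)$, for a
suitable $\lambda$. Split
$\mathfrak n=\mathfrak n_{>0}\oplus\mathfrak n_{<0}$ according to the sign
of the degree of the roots. The Poincaré--Birkhoff--Witt theorem gives
$$U=U(\mathfrak n_{>0})\oplus U\mathfrak n_{<0}
=U(\mathfrak n_{<0})\oplus\mathfrak n_{>0}U.$$
Both the linear form $a$ and the map $x\mapsto xv_w$ vanish on
$U\mathfrak n_{<0}$. Relative to $w\Phi_+$, the vector $v_w$ is a highest
weight vector and $\mathfrak n_{>0}$ consists of lowering operators. When
all the $\lambda_i$ are large, $V$ agrees with the Verma module down to any
prescribed depth, so $x\mapsto xv_w$ is injective on
$U(\mathfrak n_{>0})_\mu$. The form $a$ then factors through
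$U_\mu\to V_{w\lambda+\mu}$, which means that $a=m(\xi,v_w)$ for some
$\xi\in(V_{w\lambda+\mu})^*$. Likewise, $a'$ and $x\mapsto\xi_\ell x$
vanish on $\mathfrak n_{>0}U$, and the latter map is injective on
$U(\mathfrak n_{<0})_\nu$ when all the $\lambda_i$ are large. So
$a'=m(\xi_\ell,v)$ for some $v\in V$.
\end{proof}

\begin{theorem}
\label{th:Criterion}
A basis of weight vectors that satisfies \textup{(B)}, \textup{(P)} and
\textup{(Z)} is polite.
\end{theorem}

\begin{proof}
By (B), the basis element $b$ of weight $-n\alpha_i$ satisfies
$b\cdot e_i^{(n)}=1$, so it is $\zeta_i^n$.

Let $\BB'$ be the set of all $b\in\BB$ such that
$\lead(b)\in\OO\otimes c$ for some $c\in\BB$. By
Lemmas~\ref{le:NoCancel} and~\ref{le:Supply}, the leading terms of the
elements of $\BB'$ of top degree $\gamma$ span
$\OO_+^\gamma\otimes\OO_-$. So these elements span $F_\gamma$ modulo
$F_{<\gamma}$. Only finitely many top degrees occur in each weight space,
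so by induction $\BB'\cap F_\gamma$ spans $F_\gamma$. Hence $\BB'=\BB$,
and $\BB$ is compatible with the $F_\gamma$. By Corollary~\ref{co:Basis},
its leading terms are linearly independent.

Let $*$ be the transpose of the antiautomorphism of $U$ that fixes the
$e_i$. It reverses the coproduct and exchanges the left and right actions
of $e_i$, so $\BB^*$ also satisfies our assumptions. Applied to $\BB^*$
and the opposite order, the previous paragraph shows that each $\lead(b)$
lies in $a\otimes\OO$ for some $a\in\BB$. Thus
$$\lead(b)=t\,a\otimes c\quad\text{with }a,c\in\BB\text{ and }t\neq0.$$

The scalar $t$ is a structure constant of the coproduct. By
Lemma~\ref{le:Split}, $b-t\,ac$ lies in $F_{<\tp(b)}$, which is spanned by
basis elements other than $b$. So $1/t$ is the coefficient of $b$ in
$ac$, and (Z) gives $t=\pm1$. Finally, choose a monomial $x$ with
$\langle x,a\rangle\neq0$. Both $a\cdot x=\langle x,a\rangle\,1$ and
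$b\cdot x=t\langle x,a\rangle\,c$ are nonnegative, so $t=1$.
\end{proof}

\begin{example}
For simply laced $G$, the dual canonical basis is biperfect (see
\cite{BKK}, section~2.3) and satisfies (P) and (Z) (\cite{Lusztig93},
Theorem~14.4.13). It is therefore polite. In \cite{Baumann} this is
deduced from \cite{TingleyWebster}.
\end{example}

\subsection{The dual semicanonical basis}
\label{ss:SC}
Here $G$ is simply laced. For completeness we prove (1) and the
corresponding half of (3). This section claims no new idea: it condenses
\cite{Baumann}, section~3.4, together with the part of \cite{BKT},
Theorem~4.4 needed there.

A module $M$ over the complex preprojective algebra $\Lambda$ is an
$I$-graded space with a map $M_h:M_i\to M_j$ for each oriented edge
$h:i\to j$ of the Dynkin diagram, subject to
$\sum_h\epsilon(h)M_hM_{\bar h}=0$. Here $\bar h$ is the reversed edge and
$\epsilon(\bar h)=-\epsilon(h)=\pm1$. The module structures on a fixed
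space of dimension-vector $\nu\in Q_+$ form a variety $\rep(\Lambda,\nu)$,
on which the base change group $\mathrm{GL}_\nu$ acts. The
Harder--Narasimhan polytope of $M$ is the convex hull of the
dimension-vectors of its submodules.

By \cite{GLS,Lusztig00}, there is a function $\varphi_M\in\OO_{-\nu}$ such
that $\langle e_{i_1}\cdots e_{i_n},\varphi_M\rangle$ is the Euler
characteristic of the variety of composition series of $M$ whose factors,
read from the bottom, sit at the vertices $i_1,\dots,i_n$. On a dense open
subset of each irreducible component $Y$ of $\rep(\Lambda,\nu)$, this
function takes a constant value $\rho_Y$, and the $\rho_Y$ form the dual
semicanonical basis.

If $S$ is the part of the socle of $M$ at the vertex $i$ and $n=\dim S$,
then $\varphi_M\cdot e_i^{(n)}=\varphi_{M/S}$, because the flag variety of
$S$ has Euler characteristic $n!$. By induction $\varphi_M\neq0$. Taking
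$M=S$, we also see that the basis contains $\zeta_i^n$.

\begin{proposition}
\label{pr:SC}
The Harder--Narasimhan polytope of any $\Lambda$-module $M$ is
$-\Pol(\varphi_M)$, and the dual semicanonical basis is polite.
\end{proposition}

\begin{proof}
Fix $\theta$ and a standard order, and write $\deg M=\deg(\dimvec M)$.
If two submodules of $M$ have the largest possible degree, then so do
their sum and their intersection. The degree determines the dimension, so
there is just one such submodule $M_t$. Every composition series that
reaches this degree passes through $M_t$, whence
\begin{equation}
\label{eq:Torsion}
\tp(\varphi_M)=\deg M_t,\qquad
\lead(\varphi_M)=\varphi_{M_t}\otimes\varphi_{M/M_t}.
\end{equation}
In particular every $\theta$ has the same maximum on the two polytopes of
the statement, so they are equal.

Having a submodule of a given dimension-vector is a closed condition.
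So the pairs $(M',M'')$ with $M'_t=M'$ and $M''_t=0$ form an open subset
$X_\mu$ of $\rep(\Lambda,\mu)\times\rep(\Lambda,\nu-\mu)$. For such a pair,
any extension $M$ of $M''$ by the submodule $M'$ has $M_t=M'$. Moreover
$\Hom_\Lambda(M',M'')=0$, since a nonzero image would have both positive
and negative degree. The extensions are given by the families of maps
$\phi_h:M''_i\to M'_j$, for $h:i\to j$, in the kernel of
$$\phi\mapsto\sum_h\epsilon(h)\bigl(M'_h\phi_{\bar h}+\phi_hM''_{\bar h}\bigr)
\in\bigoplus_j\Hom(M''_j,M'_j).$$
Under the trace pairing, the transpose of this map has kernel
$\Hom_\Lambda(M',M'')$, as in \cite{CrawleyBoevey}. The map is therefore
onto, and its kernels form a vector bundle over $X_\mu$.

For each irreducible component $Y'\times Y''$ of
$\rep(\Lambda,\mu)\times\rep(\Lambda,\nu-\mu)$ that meets $X_\mu$, the
part $E$ of this bundle lying over it is irreducible. The images of the
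finitely many maps $\mathrm{GL}_\nu\times E\to\rep(\Lambda,\nu)$ cover
$\rep(\Lambda,\nu)$, because each $M$ is an extension of $M/M_t$ by $M_t$.
So each component $Y$ is the closure of the image attached to some pair
$(Y',Y'')$, and this pair determines $Y$. At a general point of
$\mathrm{GL}_\nu\times E$, formula \eqref{eq:Torsion} reads
$\lead(\rho_Y)=\rho_{Y'}\otimes\rho_{Y''}$. The leading terms are thus
pairwise distinct products of basis elements.
\end{proof}

\section{The Mirković--Vilonen basis}
\label{se:MV}

\subsection{Background on the affine Grassmannian}
Let $\Gr=G^\vee(\mathbb C(\!(z)\!))/G^\vee(\mathbb C[\![z]\!])$, where
$G^\vee$ is the complex Langlands dual of $G$. A weight $\lambda$ of $G$
gives a loop $z^\lambda$ in the maximal torus $T^\vee$ and a point
$L_\lambda\in\Gr$. Let $S_\lambda$ and $T_\lambda$ be the orbits of
$L_\lambda$ under the loop groups of the positive and the negative maximal
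unipotent subgroups of $G^\vee$.

We use two standard facts, for $\lambda,\nu\in Q$ (see \cite{MV},
Proposition~3.1 with its proof and Theorem~3.2, and \cite{Anderson}).
First, $S_\lambda\cap T_\nu$ is empty unless $\lambda-\nu\in Q_+$, and
then it has pure dimension $\height(\lambda-\nu)$. Second, there is a
hyperplane section $D$ of $\Gr$ whose translates $D_\nu=z^\nu D$ satisfy,
as sets,
\begin{equation}
\label{eq:Boundary}
D_\nu\cap\overline{T_\nu}=\overline{T_\nu}\setminus T_\nu
=\bigcup_i\overline{T_{\nu+\alpha_i}},\qquad
D_\lambda\cap\overline{S_\lambda}=\overline{S_\lambda}\setminus S_\lambda
=\bigcup_i\overline{S_{\lambda-\alpha_i}}.
\end{equation}

The Mirković--Vilonen cycles of weight $(\lambda,\nu)$ are the irreducible
components of $\overline{S_\lambda\cap T_\nu}$. They form a set
$\ZZ_{\lambda,\nu}$. By the two facts above, they are exactly the closed
irreducible subvarieties of $\overline{S_\lambda}\cap\overline{T_\nu}$ of
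dimension $\height(\lambda-\nu)$. Such a cycle $Z$ determines its weight
and is contained in neither $D_\lambda$ nor $D_\nu$. It contains
$L_\lambda$ and $L_\nu$, because it is closed and $T^\vee$-stable and
suitable cocharacters contract $S_\lambda$ and $T_\nu$ to these points.
Its moment polytope is the convex hull of $\{\mu\mid L_\mu\in Z\}$.

By \eqref{eq:Boundary} and this description by dimension, the
intersection products of $Z\in\ZZ_{\lambda,\nu}$ with the two divisors
decompose as
$$D_\nu\cdot Z=\sum_iE_iZ,\qquad D_\lambda\cdot Z=\sum_iE_i^*Z,$$
where $E_iZ$ and $E_i^*Z$ are sums of elements of
$\ZZ_{\lambda,\nu+\alpha_i}$ and of $\ZZ_{\lambda-\alpha_i,\nu}$
respectively. Each component of $Z\cap D_\nu$, or of $Z\cap D_\lambda$,
appears with a positive integer multiplicity. We extend $E_i$ and $E_i^*$
linearly. They commute with the translations $z^\mu$.

For $\lambda$ dominant, let $\Gr^\lambda$ be the
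$G^\vee(\mathbb C[\![z]\!])$-orbit of $L_\lambda$. The Geometric Satake
Equivalence turns the fundamental classes of the components of the
varieties $\Gr^\lambda\cap T_\mu$ into a basis of the costandard module
$\nabla(\lambda)\subset\OO(G)$. We normalize it so that the class of
$L_\lambda$ restricts to $1$ on $N$. The restrictions to $N$ of these
bases fit together into a basis of $\OO$, the Mirković--Vilonen basis,
with one element $b_Z\in\OO_\nu$ for each $Z\in\ZZ_{0,\nu}$ (\cite{BKK},
Proposition~6.1). For $Z\in\ZZ_{\lambda,\nu}$ we put
$b_Z=b_{z^{-\lambda}Z}$, and we extend this notation linearly. With the
generators $e_i$ normalized as in \cite{Baumann,BKK}, we quote the
following results.
\begin{itemize}
\item[(a)]
The basis is biperfect (\cite{BKK}, Theorem~1.3).
\item[(b)]
There are positive rational numbers $q_i$ such that
$b_{E_iZ}=q_i\,e_i\cdot b_Z$ for all $Z$ (\cite{BKK}, Theorem~5.4).
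\item[(c)]
The equivalence holds over $\mathbb Z$, and the fundamental classes form a
$\mathbb Z$-basis of the costandard module $\nabla_{\mathbb Z}(\lambda)$ of
the split group scheme $G_{\mathbb Z}$ (\cite{MV}, Proposition~3.10,
Theorem~12.1 and Proposition~13.1).
\end{itemize}

\subsection{Hyperplane sections of cycles}

\begin{lemma}
\label{le:Right}
There are positive integers $\kappa_j$ such that
$b_{E_j^*Z}=\kappa_j\,b_Z\cdot e_j$ for all $Z$.
\end{lemma}

\begin{proof}
Let $Z\in\ZZ_{\lambda,\nu}$. The components of $Z\cap D_\nu$ are cycles of
weight $(\lambda,\nu+\alpha_i)$, so none lies in $D_\lambda$. The two
divisors therefore meet properly on $Z$, and
$D_\lambda\cdot(D_\nu\cdot Z)=D_\nu\cdot(D_\lambda\cdot Z)$ as cycles
(\cite{Fulton}, Theorem~2.4). Keeping the terms of weight
$(\lambda-\alpha_j,\nu+\alpha_i)$, we get $E_j^*E_iZ=E_iE_j^*Z$.

By (b), the linear map $R_j:b_Z\mapsto b_{E_j^*Z}$ thus commutes with the
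left action of $U$ on $\OO$. It raises weights by $\alpha_j$, so there is
a scalar $\kappa_j$ with
$\langle1,R_jf\rangle=\kappa_j\langle e_j,f\rangle$ for all $f$. For
$x\in U$, we obtain
$$\langle x,R_jf\rangle=\langle1,R_j(x\cdot f)\rangle
=\kappa_j\langle e_j,x\cdot f\rangle=\kappa_j\langle x,f\cdot e_j\rangle.$$
By (a), $\zeta_j=b_C$ for the unique curve $C\in\ZZ_{0,-\alpha_j}$. So
$\kappa_j=\langle1,R_j\zeta_j\rangle$ is the multiplicity of
$L_{-\alpha_j}$ in $D_0\cdot C$, a positive integer.
\end{proof}

The next statement is a sharper form of (2).

\begin{proposition}
\label{pr:Moment}
For $Z\in\ZZ_{0,\nu}$, we have
$\underline L(b_Z)=\{\mu\mid L_\mu\in Z\}$. In particular $\Pol(b_Z)$ is
the moment polytope of $Z$.
\end{proposition}

\begin{proof}
Let $Z'$ run over the components of $Z\cap D_\nu=Z\setminus T_\nu$. The
points $L_\mu$ in $Z$ are $L_\nu$ and those in the cycles $Z'$. On the
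other hand, by (b) the $b_{Z'}$ are exactly the constituents of the
functions $e_i\cdot b_Z$, and no cancellation occurs when monomials act on
these functions from the left. Hence
$$\underline L(b_Z)=\{\nu\}\cup\bigcup_i\underline L(e_i\cdot b_Z)
=\{\nu\}\cup\bigcup_{Z'}\underline L(b_{Z'}).$$
The result follows by induction on $\dim Z$.
\end{proof}

\subsection{Politeness}

\begin{theorem}[\cite{Baumann}, Theorem~4.8]
\label{th:MV}
For every split connected reductive group $G$ over $k$, the functions
$b_Z$ form a polite basis of $\OO$.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{th:Criterion}. Condition (B) follows from (a), and
(P) from (b) and Lemma~\ref{le:Right}. In the flag scheme of
$G_{\mathbb Z}$, the big cell $N_{\mathbb Z}$ is the nonvanishing locus of
the highest weight section of an ample line bundle. So
$\OO(N_{\mathbb Z})$ is the union of the restrictions of the modules
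$\nabla_{\mathbb Z}(\lambda)$. By (c), the $b_Z$ form a $\mathbb Z$-basis
of this Hopf algebra, which gives~(Z).
\end{proof}

Together with Propositions~\ref{pr:Convex}, \ref{pr:SC}
and~\ref{pr:Moment}, the theorem yields (3) and the agreement of the two
families of polytopes.

\begin{corollary}
The Mirković--Vilonen basis is compatible with all the subspaces
$\mathscr S(K)$. If $G$ is simply laced, so is the dual semicanonical
basis, and the moment polytopes of the cycles in
$\bigcup_\nu\ZZ_{0,\nu}$ are the negatives of the Harder--Narasimhan
polytopes of general $\Lambda$-modules.
\end{corollary}

\begin{remark}
The two pieces into which Baumann cuts a cycle can be recognized after the
fact. Let $Z\in\ZZ_{0,\nu}$ and let $\mu$ be a vertex of $\Pol(b_Z)$. By
Theorem~\ref{th:MV}, the component of weight $(\mu,\nu-\mu)$ of
$\Delta(b_Z)$ is $b_{Z_1}\otimes b_{Z_2}$, with $Z_1\in\ZZ_{0,\mu}$ and
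$Z_2\in\ZZ_{\mu,\nu}$. The induction used in Proposition~\ref{pr:Moment}
shows that a cycle $Z'\in\ZZ_{0,\mu}$ lies in $Z$ exactly when $b_{Z'}$
occurs in $x\cdot b_Z$ for some monomial $x$. So $Z_1$ is the only cycle
of weight $(0,\mu)$ inside $Z$. By Lemma~\ref{le:Right}, $Z_2$ is likewise
the only cycle of weight $(\mu,\nu)$ inside $Z$.
\end{remark}

\end{document}
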